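\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\al}{\alpha}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\kdim}{\operatorname{kdim}}

\begin{document}

\title[A regularity gap for algebraic actions]
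{A regularity gap for conjugacies of algebraic $\mathbb Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt's rigidity conjecture for connected groups asserts that every
measurable conjugacy between mixing zero-entropy algebraic
$\zd$-actions is affine. We prove this for conjugacies that are
H\"older continuous on some set of positive measure. The dual modules
are assumed to be Noetherian, but there is no restriction on the
dimensions of the groups or on the entropy ranks of their factors. For
expansive actions we also prove it for conjugacies having a suitable
logarithmic modulus of continuity in measure, and in particular for
finitary conjugacies with finite expected coding volume.

These results come from a gap theorem that holds for all measurable
equivariant maps: either the map is affine, or its oscillation obeys
a lower bound whose exponent is the Krull dimension of the dual module
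of the target. The conjecture with no regularity assumption is not
settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Rigidity is one of the features that separate several commuting group
automorphisms from a single one. An \emph{algebraic $\zd$-action} is an
action of $\zd$ by continuous automorphisms of a compact metrizable
abelian group, and it always preserves Haar measure. When $d=1$, an
ergodic action is Bernoulli, so its measurable structure records only
its entropy. When $d\ge2$ there are many mixing actions with zero
entropy, and for these the measurable structure often determines the
group law.

Schmidt \cite[Conjecture~3.5]{Sch2} conjectured that every measurable
conjugacy between mixing zero-entropy algebraic $\zd$-actions agrees
almost everywhere with an affine map. Bhattacharya \cite{B1} found
counterexamples on zero-dimensional groups. On connected groups the
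question has remained open; see \cite[Section~5]{EW} and
\cite[Section~1]{B2}. It has a positive answer for irreducible
expansive actions \cite{KKS,KS}, for actions on tori and solenoids
\cite{KKS,EL}, and for a class of $\ZZ^3$-actions on
infinite-dimensional groups \cite{EW}. Bhattacharya \cite{B2} settled
it for actions all of whose lower rank subactions have completely
positive entropy, and deduced the case of actions defined by a single
prime ideal. In a different direction, Bhattacharya and Ward \cite{BW}
showed that \emph{continuous} equivariant maps between mixing
Noetherian actions on connected groups are affine when the target has
finite entropy.

The measurable results rest on subactions whose entropy is positive
and finite. The relevant invariant is the \emph{entropy rank},
introduced by Einsiedler, Lind, Miles, and Ward \cite{ELMW}, who
related it to Krull dimension. A general action is assembled from
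pieces of different entropy ranks, and then no one subaction need
serve for all of them. For instance, rigidity of a product $X\times Y$
requires every equivariant map from $X$ to $Y$ to be affine. If $X$
has entropy rank one and $Y$ has entropy rank two, then subactions of
rank two have zero entropy on $X$, while those of rank one typically
have infinite entropy on $Y$.

Our purpose is to give a method that treats all entropy ranks at once.
By Lusin's theorem a measurable map has some modulus of continuity on
a set of positive measure. We show that if this modulus can be taken
to be H\"older, then the map is affine. More precisely, let $\phi$ be
a measurable equivariant map, and let $k<d$ be the Krull dimension of
the dual module of its target. Let $\omega_\phi(t,\ell)$ be the
supremum of the probabilities with which a translation of size at most
$e^{-t}$ changes the value of $\phi$ by more than $e^{-\ell}$. For an
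affine map this vanishes once $t-\ell$ is large. For every other
$\phi$ we prove that
\[
   \omega_\phi(t,\ell)\ge c\,(\ell/t)^k
   \qquad\text{for all large $t$ and $A\log t\le\ell\le t$,}
\]
where $c>0$ and $A$ do not depend on $\phi$. This falls short of the
full conjecture, since we cannot rule out maps that are this
irregular. Remark~\ref{rem:open} isolates what is missing.

The proof uses homoclinic behavior in place of entropy. An expansive
action with zero entropy has no nonzero homoclinic point \cite{LS}. It
does have many \emph{tuples} of points such that each distant element
of $\zd$ carries some member of the tuple close to zero. The iterated
difference of $\phi$ along such a tuple is a random point of the
target that is homoclinic in probability, and a maximum principle
forces it to vanish. The idea of differencing an equivariant map along
points that are contracted by part of the action comes from
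\cite{BS} and \cite{B2}, and such points were studied in
\cite[Sections~4 and~9]{ELMW}. Our maximum principle is a finite and
quantitative form of the result from \cite{LS} just mentioned.

Section~\ref{sec:actions} contains background and fixes the metrics we
use. In Section~\ref{sec:maximum} we prove the maximum principle, and
in Section~\ref{sec:tuples} we construct homoclinic tuples from the
places of number fields. These are combined in Section~\ref{sec:gap}
to give the main result, Theorem~\ref{thm:gap}. Its consequences for
conjugacies are drawn in Section~\ref{sec:rigidity}. The examples in
Section~\ref{sec:examples} illustrate the case of mixed entropy rank,
and show that zero entropy and connectedness are both needed.

\section{Algebraic $\zd$-actions}\label{sec:actions}

We refer to \cite{Sch} for the theory of algebraic actions and to
\cite{Eis} for commutative algebra. Throughout $d\ge2$ and
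$\TT=\RR/\ZZ$. For $\xi\in\TT$ let $|\xi|$ be its distance to $0$, and
for $\bn\in\RR^d$ put $|\bn|=\max_i|n_i|$.

Let $R_d=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$. We write a Laurent
polynomial as $f=\sum c_f(\bn)u^\bn$, and put
$\|f\|_1=\sum|c_f(\bn)|$ and $\|f\|_\infty=\max|c_f(\bn)|$. We say
that $f$ has \emph{degree at most $L$} if $c_f(\bn)=0$ whenever
$|\bn|>L$.

Let $\al$ be an algebraic $\zd$-action on $X$, let $\lambda$ be Haar
measure on $X$, and let $M$ be the dual group, with additive pairing
$\langle a,x\rangle\in\TT$. The rule
$\langle u^\bn a,x\rangle=\langle a,\al^\bn x\rangle$ makes $M$ an
$R_d$-module. We call $\al$ \emph{Noetherian} if $M$ is Noetherian. In
this case the set $\asc(M)$ of associated primes is finite, and we put
\[
   \kdim M=\max_{\fp\in\asc(M)}\kdim(R_d/\fp).
\]
The Krull dimension of a finitely generated domain equals the
transcendence degree of its fraction field in positive characteristic,
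and exceeds it by one in characteristic zero. For an expansive
zero-entropy action with dual module $R_d/\fp$ it coincides with the
entropy rank \cite[Proposition~7.3]{ELMW}.

The group $X$ is connected exactly when $M$ is torsion-free as an
abelian group. We need three further standard facts; see
\cite[Theorem~6.5]{Sch} for the first two, and \cite{LSW} or
\cite[Lemma~2.2]{B2} for the third.

\begin{theorem}\label{thm:background}
Let $\al$ be an algebraic $\zd$-action with dual module $M$.
\begin{enumerate}
\item $\al$ is mixing if and only if $u^\bn-1\notin\fp$ for all
$\bn\ne\mathbf0$ and $\fp\in\asc(M)$.
\item $\al$ is expansive if and only if it is Noetherian and no
$\fp\in\asc(M)$ has a zero on the unit torus $\mathbb S^d$.
\item A mixing $\al$ has zero entropy if and only if no
$\fp\in\asc(M)$ is principal.
\end{enumerate}
\end{theorem}

Since $R_d$ is a unique factorization domain of dimension $d+1$, a
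mixing Noetherian action with zero entropy has $\kdim M\le d-1$.

Suppose that $\al$ is Noetherian, and fix generators $a_1,\dots,a_q$
of $M$. For $x\in X$ put
\[
   x_\bn=\bigl(\langle u^\bn a_i,x\rangle\bigr)_{i=1}^q,\qquad
   |x_\bn|=\max_i|\langle u^\bn a_i,x\rangle|,\qquad
   \|x\|=\sup_{\bn\in\zd}e^{-|\bn|}|x_\bn|.
\]
Then $\|x-x'\|$ is a translation-invariant metric giving the topology
of $X$, and
\begin{equation}\label{eq:lipschitz}
   (\al^\bm x)_\bn=x_{\bm+\bn},\qquad
   |x_\bn|\le e^{|\bn|}\|x\|,\qquad
   \|\al^\bm x\|\le e^{|\bm|}\|x\|.
\end{equation}
Writing elements of $M$ in terms of the generators shows that
characters are Lipschitz, as are continuous equivariant homomorphisms
between Noetherian actions. In particular, another choice of
generators gives a Lipschitz equivalent metric. If $X$ is a torus,
this metric is H\"older equivalent to the Euclidean one.

Now let $\beta$ be a second Noetherian action, on a group $Y$ with
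dual module $N$. A Borel map $\phi\colon X\to Y$ is
\emph{equivariant} if $\phi\circ\al^\bn=\beta^\bn\circ\phi$ almost
everywhere for each $\bn$. We do not require it to preserve Haar
measure. It is \emph{affine} if it agrees almost everywhere with the
sum of a continuous homomorphism and a constant. For $h\in X$ and
$\bh=(h_1,\dots,h_r)\in X^r$ put
\[
   D_h\phi(x)=\phi(x+h)-\phi(x),\qquad D_\bh=D_{h_1}\cdots D_{h_r}.
\]
The operators $D_h$ commute, and $\bh\mapsto D_\bh\phi$ is continuous
for convergence in measure. If $\phi$ is equivariant, then for every
$\bh$ and almost every $x$,
\begin{equation}\label{eq:equivariant}
   \beta^\bn\bigl(D_\bh\phi(x)\bigr)=D_{\al^\bn\bh}\phi(\al^\bn x)
   \qquad\text{for all $\bn\in\zd$.}
\end{equation}

\begin{definition}\label{def:oscillation}
The \emph{oscillation} of $\phi$ is the function
\[
   \omega_\phi(t,\ell)=\sup_{\|h\|\le e^{-t}}
   \lambda\bigl\{x\in X:\|D_h\phi(x)\|>e^{-\ell}\bigr\}.
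\]
\end{definition}

For every measurable $\phi$ and fixed $\ell$ we have
$\omega_\phi(t,\ell)\to0$ as $t\to\infty$.

\section{A maximum principle}\label{sec:maximum}

In this section we show that if $\kdim N\le k\le d-1$, then a
coordinate of a point of $Y$ is controlled by the coordinates on a
distant $k$-dimensional shell. The loss is only polynomial in the size
of the shell. Expansiveness is not needed.

We first find two relations in $k+1$ variables. Regard $R_{k+1}$ as
the subring of $R_d$ generated by the first $k+1$ variables and their
inverses.

\begin{lemma}\label{lem:coprime}
Let $N$ be a Noetherian $R_d$-module with $\kdim N\le k\le d-1$. Then
$N$ is annihilated by two nonzero elements $f,g\in R_{k+1}$ having no
common prime factor in $R_{k+1}$.
\end{lemma}

\begin{proof}
For $\fq\in\asc(N)$ put $\fq'=\fq\cap R_{k+1}$. The domain
$R_{k+1}/\fq'$ embeds in $R_d/\fq$, so comparing transcendence degrees
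gives $\kdim(R_{k+1}/\fq')\le k$. The quotient of $R_{k+1}$ by a
principal prime ideal has dimension at least $k+1$. Hence no $\fq'$
lies in a principal prime ideal.

The ideal $I=\ann(N)\cap R_{k+1}$ contains a product of powers of the
$\fq'$, so it too lies in no principal prime ideal. In particular
$I\ne0$. Choose $0\ne f\in I$. By prime avoidance there is a nonzero
$g\in I$ divisible by none of the prime factors of $f$.
\end{proof}

We also need a standard estimate for division of trigonometric
polynomials.

\begin{lemma}\label{lem:division}
Let $0\ne f\in R_s$. There are constants $C$ and $A_0\ge0$ such that
$\|p\|_\infty\le CL^{A_0}\|fp\|_\infty$ for every $L\ge1$ and every
real Laurent polynomial $p$ in $s$ variables of degree at most $L$.
\end{lemma}

\begin{proof}
Let $f$ have degree at most $b$, where $b\ge1$, and let $m(p)$ denote
the maximum of $|p|$ on $\mathbb S^s$. By Bernstein's inequality, each
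angular derivative of $p$ is bounded by $L\,m(p)$. Hence
$|p|\ge m(p)/2$ on a product $U$ of arcs of length $1/(sL)$, centered
at a point where the maximum is attained. Lagrange interpolation at
$2b+1$ equally spaced points of each arc gives
$m(f)\le C'L^{2bs}\max_U|f|$. Therefore
\[
   \|p\|_\infty\le m(p)\le C''L^{2bs}\,m(fp)
   \le C''L^{2bs}(2L+2b+1)^s\|fp\|_\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:maximum}
Let $f,g\in R_s$ be nonzero, have no common prime factor, and have
degree at most $b$, where $b\ge1$. For an integer $L\ge1$ put
\[
   S_L=\{\bn\in\ZZ^s:L<|\bn|\le L+2b\}.
\]
There are constants $C_0$ and $A_0\ge0$ with the following property.
If $y\in\TT^{\ZZ^s}$ satisfies
\[
   \sum_\bm c_f(\bm)y_{\bn+\bm}=\sum_\bm c_g(\bm)y_{\bn+\bm}=0
   \qquad\text{for all $\bn\in\ZZ^s$,}
\]
then $|y_{\mathbf0}|\le C_0L^{A_0}\max_{\bn\in S_L}|y_\bn|$ for every
$L\ge1$.
\end{proposition}

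\begin{proof}
Put $\delta=\max_{\bn\in S_L}|y_\bn|$. By taking $C_0$ large we may
assume that $2\|f\|_1\|g\|_1\delta<1$. Let $\bar y_\bn$ be a real
lift of $y_\bn$, and put
\[
   p=\sum_{|\bn|\le L}\bar y_\bn u^{-\bn}.
\]
The coefficient of $u^{-\bn}$ in $fp$ vanishes unless $|\bn|\le L+b$.
In that case the first relation shows that it is congruent modulo $1$
to
\[
   -\sum_{\bm\,:\,|\bn+\bm|>L}c_f(\bm)y_{\bn+\bm},
\]
and this sum involves only coordinates in $S_L$. The same holds for
$gp$. Rounding coefficients to nearest integers, we obtain
\[
   fp=P+E,\qquad gp=Q+E',
\]
where $P,Q\in R_s$ have degree at most $L+b$, and
$\|E\|_\infty\le\|f\|_1\delta$, $\|E'\|_\infty\le\|g\|_1\delta$.

The polynomial $gP-fQ=fE'-gE$ has integer coefficients of absolute
value less than $1$, so $gP=fQ$. Unique factorization in $R_s$ gives
$P=fW$ for some $W\in R_s$, and $W$ has degree at most $L+2b$. Then
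$f(p-W)=E$. Since $W$ has integer coefficients,
Lemma~\ref{lem:division} gives
\[
   |y_{\mathbf0}|\le\|p-W\|_\infty\le C(L+2b)^{A_0}\|f\|_1\delta.
   \qedhere
\]
\end{proof}

\section{Homoclinic tuples}\label{sec:tuples}

We next turn to the domain of an equivariant map, and construct the
points along which we will take differences.

\begin{definition}\label{def:tuple}
Let $\al$ be a Noetherian action on $X$ and let $\gamma>0$. A tuple
$(h_1,\dots,h_r)\in X^r$ is \emph{homoclinic with rate $\gamma$} if
\[
   \min_{1\le i\le r}\|\al^\bn h_i\|\le e^{-\gamma|\bn|}
\]
for all but finitely many $\bn\in\zd$.
\end{definition}

Each $h_i$ will decay along a half-space. To produce enough
half-spaces we use the following specialization theorem
\cite[Theorem~7]{Ru}.

\begin{theorem}\label{thm:specialization}
Let $B$ be a finitely generated domain of characteristic zero, and let
$\Gamma$ be a finitely generated torsion-free group of units of $B$.
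There is a ring homomorphism $B\to\overline\QQ$ that is injective on
$\Gamma$.
\end{theorem}

\begin{proposition}\label{prop:tuples}
Let $\al$ be a mixing Noetherian action on a connected group
$X\ne\{0\}$. There are closed invariant subgroups $X_1,\dots,X_J$,
positive integers $r_1,\dots,r_J$, and $\gamma\in(0,1]$ such that
\begin{enumerate}
\item $X_1+\dots+X_J=X$, and
\item for each $j$, the tuples in $X_j^{r_j}$ that are homoclinic with
rate $\gamma$ are dense in $X_j^{r_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\asc(M)=\{\fp_1,\dots,\fp_J\}$. Since $M$ is torsion-free, it
embeds in $M_\QQ=M\otimes\QQ$, and each $R_d/\fp_j$ has characteristic
zero. By mixing, $u_1,\dots,u_d$ are multiplicatively independent in
$R_d/\fp_j$. Theorem~\ref{thm:specialization} therefore provides a
maximal ideal $\fm_j\supset\fp_j$ of $R_d\otimes\QQ$ in whose residue
field they are still multiplicatively independent. Put
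\[
   M_j=M\cap\bigcap_{e\ge1}\fm_j^eM_\QQ,\qquad X_j=M_j^\perp.
\]

Suppose that $a\in M_j$. By Krull's intersection theorem, $a$ is
annihilated by an element outside $\fm_j$. Clearing denominators shows
that $\ann(a)\not\subset\fp_j$. But the annihilator of a nonzero
element lies in some associated prime. Hence $\bigcap_jM_j=0$, and (1)
follows by duality.

To prove (2), fix $j$. Let $K$ be the residue field of $\fm_j$, which
is a number field, and let $\zeta_i\in K$ be the image of $u_i$. For a
place $v$ of $K$ let $K_v$ be the completion, with absolute value
$|\cdot|_v$ extending the usual one on $\RR$ or $\QQ_p$. Put
\[
   \bw_v=(\log|\zeta_1|_v,\dots,\log|\zeta_d|_v).
\]
Let $V$ be the finite set of places with $\bw_v\ne\mathbf0$, and let
$r_j=|V|$.

The map $\bn\mapsto\zeta^\bn$ is injective on $\zd$, and $K$ has only
finitely many elements of height below any given bound. So the linear
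map $\bn\mapsto(\bw_v\cdot\bn)_{v\in V}$ sends only finitely many
lattice points into any bounded set, and is therefore injective on
$\RR^d$. By the product formula, a linear combination of the $\bw_v$,
$v\in V$, with strictly positive coefficients vanishes. Thus for each
nonzero $\bn\in\RR^d$ some $\bw_v\cdot\bn$ is negative. By compactness
there are constants $0<\kappa\le1\le B$ such that
\begin{equation}\label{eq:spanning}
   \min_{v\in V}\bw_v\cdot\bn\le-\kappa|\bn|
   \quad\text{and}\quad
   \max_{v\in V}|\bw_v\cdot\bn|\le B|\bn|
   \qquad(\bn\in\RR^d).
\end{equation}

For $v\in V$ let $H_v$ be the subgroup of those $h\in X_j$ for which
there is a $C$ with
\begin{equation}\label{eq:decay}
   |h_\bn|\le C(1+|\bn|)^C\exp(\bw_v\cdot\bn)
   \qquad\text{for all $\bn\in\zd$.}
\end{equation}
We claim that $H_v$ is dense in $X_j$. It suffices to find, for each
$a\in M\smallsetminus M_j$, an $h\in H_v$ with
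$\langle a,h\rangle\ne0$.

Choose $e$ so that $a$ has nonzero image in
$W=M_\QQ/\fm_j^eM_\QQ$. The Artinian local ring
$(R_d\otimes\QQ)/\fm_j^e$ contains a field mapping isomorphically onto
$K$. This makes $W$ a $K$-vector space on which $u_i$ acts as
$\zeta_i(1+\epsilon_i)$, where the $\epsilon_i$ are commuting
nilpotent $K$-linear maps. Fix a nontrivial continuous character
$\psi\colon K_v\to\TT$. There is a $C'$ with $|\psi(\xi)|\le
C'|\xi|_v$, since $\psi$ is Lipschitz if $v$ is archimedean and
vanishes near $0$ otherwise. Choose a $K$-linear map
$\Lambda\colon W\to K_v$ with $\psi(\Lambda(a))\ne0$, and define
$h\in X$ by
\[
   \langle a',h\rangle=\psi(\Lambda(a'))\qquad(a'\in M).
\]
Then $h\in X_j$ and $\langle a,h\rangle\ne0$. The binomial expansion
of $\prod_i(1+\epsilon_i)^{n_i}$ has boundedly many terms, whose
coefficients are integers bounded by a polynomial in $|\bn|$. Also
$|\zeta^\bn|_v=\exp(\bw_v\cdot\bn)$. Hence $h$ satisfies
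\eqref{eq:decay}, proving the claim.

Thus $\prod_{v\in V}H_v$ is dense in $X_j^{r_j}$. We show that its
elements are homoclinic with rate $\gamma_j=\kappa/(4B)$. Fix such a
tuple. Given $\bn$, use \eqref{eq:spanning} to choose $v$ with
$\bw_v\cdot\bn\le-\kappa|\bn|$, and let $h$ be the member of the tuple
in $H_v$. We have
\[
   \|\al^\bn h\|=\sup_\bm e^{-|\bm|}|h_{\bn+\bm}|.
\]
The terms with $|\bm|\ge\gamma_j|\bn|$ are at most
$e^{-\gamma_j|\bn|}$. By \eqref{eq:decay}, the others are at most
$C(1+2|\bn|)^Ce^{-3\kappa|\bn|/4}$, which is less than
$e^{-\gamma_j|\bn|}$ once $|\bn|$ is large. Taking
$\gamma=\min_j\gamma_j$ completes the proof.
\end{proof}

\section{Characterization of affine maps}\label{sec:gap}

Our argument will show that a map of small oscillation is a
polynomial, meaning that all of its differences of some order vanish.
It is well known that such a map on a connected group is affine, and
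we include the short proof.

\begin{lemma}\label{lem:polynomial}
Let $X$ be connected and $\phi\colon X\to Y$ be a Borel map. Suppose
there is an $r\ge1$ such that $D_\bh\phi=0$ almost everywhere for
every $\bh\in X^r$. Then $\phi$ is affine.
\end{lemma}

\begin{proof}
First let $Y=\TT$, and use induction on $r$. If $r=1$, then $\phi$ is
almost everywhere constant. If $r>1$, then each $D_h\phi$ is affine by
induction, so $\exp(2\pi iD_h\phi)$ is a unimodular multiple of a
character. This function varies continuously in $L^2(X)$ with $h$, and
distinct characters are orthogonal. Hence the character is a locally
constant function of $h$. It is trivial for $h=0$, so it is always
trivial by connectedness. Thus $\exp(2\pi i\phi)$ is an eigenfunction
of every translation, and so is a multiple of a character.

For general $Y$ we obtain, for each $a\in N$, unique elements
$\theta(a)\in M$ and $c(a)\in\TT$ with
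$\langle a,\phi(x)\rangle=\langle\theta(a),x\rangle+c(a)$ almost
everywhere. By uniqueness $\theta$ and $c$ are homomorphisms. Since
$N$ is countable, duality shows that $\phi$ is affine.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:gap}
Let $\al$ be a mixing Noetherian algebraic $\zd$-action on a connected
group $X$. Let $\beta$ be a Noetherian algebraic $\zd$-action on $Y$
whose dual module satisfies $\kdim N\le k$, where $1\le k\le d-1$.
There are constants $c,A>0$ such that every equivariant Borel map
$\phi\colon X\to Y$ satisfies one of the following.
\begin{enumerate}
\item $\phi$ is affine, and $\omega_\phi(t,\ell)=0$ whenever $t-\ell$
is sufficiently large.
\item There is a $t_0$ such that
\[
   \omega_\phi(t,\ell)\ge c\,(\ell/t)^k
   \qquad\text{whenever $t\ge t_0$ and $A\log t\le\ell\le t$.}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X\ne\{0\}$. The linear part of an equivariant
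affine map is equivariant, hence Lipschitz. This gives the second
assertion of (1).

We begin by choosing the constants. Let $X_j$, $r_j$, and $\gamma$ be
as in Proposition~\ref{prop:tuples}, and put $r=r_1+\dots+r_J$. Choose
$f$ and $g$ by Lemma~\ref{lem:coprime}. Let $b$, $C_0$, $A_0$, and
$S_L\subset\ZZ^{k+1}\subset\zd$ be as in
Proposition~\ref{prop:maximum}, with $s=k+1$.

There is a $C_1$ such that, whenever $8b\le\ell\le L$, the shell $S_L$
has a subset of at most $C_1(L/\ell)^k$ points that comes within
$\ell/4$ of every point of $S_L$. Indeed, take a maximal subset whose
points are more than $\ell/4$ apart. The cubes of radius $\ell/8$
about its points in $\RR^{k+1}$ are disjoint, and lie in a region of
volume $O(L^k\ell)$. Put
\[
   A=2A_0+2,\qquad c=\frac{(\gamma/2)^k}{2^{r+1}C_1}.
\]

Suppose that (2) fails. Then there is a sequence of pairs $(t,\ell)$
with $t\to\infty$ such that
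\begin{equation}\label{eq:small}
   A\log t\le\ell\le t\qquad\text{and}\qquad
   \omega_\phi(t,\ell)<c\,(\ell/t)^k.
\end{equation}
We show in three steps that $\phi$ is affine.

\emph{Step 1.} Let $\bh\in X_j^{r_j}$ be homoclinic with rate
$\gamma$, and put $y(x)=D_\bh\phi(x)$. We claim that
\begin{equation}\label{eq:half}
   \lambda\{x:D_\bh\phi(x)=0\}\ge\tfrac12.
\end{equation}

Take a pair $(t,\ell)$ from our sequence with $t$ large, and put
$L=\lceil t/\gamma\rceil$, so that $8b\le\ell\le L\le2t/\gamma$. Let
$\bn\in S_L$. Since $|\bn|>L$ is large, some member $h_i$ of $\bh$
satisfies $\|\al^\bn h_i\|\le e^{-t}$. By \eqref{eq:equivariant},
$\beta^\bn y(x)$ is a signed sum of $2^{r_j-1}$ terms of the form
$D_{\al^\bn h_i}\phi(\al^\bn x+w)$, where $w\in X$ does not depend on
$x$. Each map $x\mapsto\al^\bn x+w$ preserves $\lambda$, so
\begin{equation}\label{eq:one-site}
   \lambda\bigl\{x:\|\beta^\bn y(x)\|>2^re^{-\ell}\bigr\}
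   \le2^r\omega_\phi(t,\ell).
\end{equation}
Choose $P\subset S_L$ with $|P|\le C_1(L/\ell)^k$ that comes within
$\ell/4$ of every point of $S_L$. Let $G$ be the set of $x$ such that
$\|\beta^\bn y(x)\|\le2^re^{-\ell}$ for all $\bn\in P$. By
\eqref{eq:small} and \eqref{eq:one-site},
\[
   \lambda(X\smallsetminus G)
   \le C_1\Bigl(\frac{2t}{\gamma\ell}\Bigr)^k2^rc
   \Bigl(\frac\ell t\Bigr)^k=\frac12.
\]

Let $x\in G$, and let $\bm\in\zd$ with $|\bm|\le\ell/4$. Every point
of $\bm+S_L$ is within $\ell/2$ of $P$, so \eqref{eq:lipschitz} gives
$|y(x)_{\bm+\bn}|\le2^re^{-\ell/2}$ for all $\bn\in S_L$. Since $f$
and $g$ annihilate $N$, Proposition~\ref{prop:maximum} applies to each
component of the array $(y(x)_{\bm+\bn})_{\bn\in\ZZ^{k+1}}$. Hence
\begin{equation}\label{eq:interior}
   |y(x)_\bm|\le C_0L^{A_0}2^re^{-\ell/2}
   \le\frac{2^rC_0(2/\gamma)^{A_0}}{t}
   \qquad(x\in G,\ |\bm|\le\ell/4).
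\end{equation}
The set of $x$ that lie in $G$ for infinitely many pairs of our
sequence has measure at least $1/2$. Both $t$ and $\ell$ tend to
infinity, so for such $x$ every coordinate of $y(x)$ vanishes by
\eqref{eq:interior}. This proves \eqref{eq:half}.

\emph{Step 2.} We claim that $D_\bh\phi=0$ almost everywhere for every
$\bh\in X_j^{r_j}$. Since $D_\bh\phi$ is continuous in measure, the
function
\[
   \sigma(\bh)=\lambda\{x:D_\bh\phi(x)=0\}
\]
is upper semicontinuous. By Step~1 and
Proposition~\ref{prop:tuples}(2), we have $\sigma\ge1/2$ on all of
$X_j^{r_j}$. By \eqref{eq:equivariant}, the Borel set
\[
   Z=\{(x,\bh)\in X\times X_j^{r_j}:D_\bh\phi(x)=0\}
\]
is invariant under the diagonal action, up to a set of Haar measure
zero. Because $\al$ is mixing, an invariant function on this product
depends only on $\bh$. Thus $\sigma(\bh)\in\{0,1\}$ for almost every
$\bh$, and so $\sigma=1$ almost everywhere on $X_j^{r_j}$. Upper
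semicontinuity now gives $\sigma=1$ everywhere on $X_j^{r_j}$.

\emph{Step 3.} Let $\tau_h$ denote translation by $h$, so that
$D_{h+h'}=D_h+\tau_hD_{h'}$. By Proposition~\ref{prop:tuples}(1),
every $D_h$ is a sum of operators $\tau_wD_{h'}$ with $h'$ in one of
the $X_j$. All these operators commute. So for $\bh\in X^r$ the
operator $D_\bh$ is a sum of terms, each a translation times a product
of $r$ differences along elements of the groups $X_j$. Since
$r=\sum_jr_j$, in each term there is a $j$ that contributes at least
$r_j$ of the differences. By Step~2 each term annihilates $\phi$.
Lemma~\ref{lem:polynomial} now shows that $\phi$ is affine.
\end{proof}

\begin{remark}\label{rem:open}
The bound \eqref{eq:small} was used only in Step~1. For an arbitrary
equivariant Borel map and a homoclinic tuple $\bh$, the argument for
\eqref{eq:one-site} shows that the random point $y=D_\bh\phi(x)$
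satisfies $y_\bn\to0$ in probability as $|\bn|\to\infty$. Schmidt's
conjecture for connected groups would therefore follow, for a given
expansive target $\beta$, from the assertion that every random point
of $Y$ with this property is almost surely zero. We do not know
whether this holds. It resembles the questions about rigidity
sequences and Kazhdan sets for $\{2^m3^n\}$ studied in \cite{BG}.
\end{remark}

\section{Rigidity of conjugacies}\label{sec:rigidity}

We now give conditions that exclude the second alternative of
Theorem~\ref{thm:gap}. The first uses the range in which $\ell$ is
proportional to $t$.

\begin{theorem}\label{thm:holder}
Let $\al$ and $\beta$ be as in Theorem~\ref{thm:gap}, and let
$\phi\colon X\to Y$ be an equivariant Borel map. If the restriction of
$\phi$ to some Borel set of positive measure is H\"older continuous,
then $\phi$ is affine.
\end{theorem}

\begin{proof}
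Suppose that $\|\phi(x)-\phi(x')\|\le C\|x-x'\|^\theta$ on $E$, where
$\lambda(E)>0$ and $0<\theta\le1$. After removing an invariant null
set we may assume that equivariance holds at every point of the orbit
of $E$. By \eqref{eq:lipschitz}, the same inequality holds on
$\al^\bm E$ with $C$ replaced by $Ce^{2|\bm|}$. Note that the exponent
does not change.

Let $\varepsilon>0$. By ergodicity there is a finite set
$F\subset\zd$ such that $\bigcup_{\bm\in F}\al^\bm E$ has measure
greater than $1-\varepsilon$. If $h$ is small enough, then outside a
set of measure $2\varepsilon$ the points $x$ and $x+h$ lie in the same
set $\al^\bm E$ for some $\bm\in F$. Hence
$\omega_\phi(t,\theta t/2)\le2\varepsilon$ for all large $t$. Thus
$\omega_\phi(t,\theta t/2)\to0$, whereas Theorem~\ref{thm:gap}(2)
would bound it below by $c(\theta/2)^k$.
\end{proof}

For expansive targets it is enough to measure oscillation at one fixed
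scale. The reason is the following standard estimate (compare
\cite{LS}).

\begin{lemma}\label{lem:expansive}
Let $\beta$ be expansive. There are $\delta,\rho,C>0$ such that if
$y\in Y$ and $|y_\bn|\le\delta$ for all $|\bn|\le L$, then
$\|y\|\le Ce^{-\rho L}$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ generate $\ann(N)$. By
Theorem~\ref{thm:background}(2), the element
$f=\sum_ig_i(u)g_i(u^{-1})$ of $\ann(N)$ is positive on
$\mathbb S^d$. So the Fourier coefficients of $1/f$ decay
exponentially. Let $f$ have degree at most $b$, and take
$\delta<1/\|f\|_1$.

Lift one component of $y$ to an array with entries in $[-1/2,1/2]$.
Applying $f$ gives a bounded integer array, which vanishes for
$|\bn|\le L-b$. Applying $1/f$ recovers the lift, so $|y_\bn|$ is
exponentially small in $L$, uniformly for $|\bn|\le L/2$. The other
coordinates contribute at most $e^{-L/2}$ to $\|y\|$.
\end{proof}

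\begin{theorem}\label{thm:logarithmic}
Let $\al$, $\beta$, and $k$ be as in Theorem~\ref{thm:gap}, with
$\beta$ expansive, and let $\delta$ be as in
Lemma~\ref{lem:expansive}. For an equivariant Borel map
$\phi\colon X\to Y$ put
\[
   \eta(t)=\sup_{\|h\|\le e^{-t}}\lambda\{x:\|D_h\phi(x)\|>\delta\}.
\]
If $\liminf_{t\to\infty}t^s\eta(t)<\infty$ for some $s>k$, then $\phi$
is affine.
\end{theorem}

\begin{proof}
Put $\ell=A\log(2t)$, and choose an integer $L=O(\log t)$ with
$Ce^{-\rho L}\le e^{-\ell}$. Let $t$ be large and $\|h\|\le e^{-2t}$.
Then $\|\al^\bn h\|\le e^{-t}$ for $|\bn|\le L$. By
\eqref{eq:equivariant}, for each such $\bn$ the set where
$|D_h\phi(x)_\bn|>\delta$ has measure at most $\eta(t)$.
Lemma~\ref{lem:expansive} gives
\[
   \omega_\phi(2t,\ell)\le(2L+1)^d\eta(t).
\]
The right side is $o(t^{-k})$ along a sequence of $t$ tending to
infinity, so Theorem~\ref{thm:gap}(2) fails.
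\end{proof}

A map $\phi$ is \emph{finitary} if its restriction to some set $X_0$
of full measure is continuous. With $\delta$ as above, define its
\emph{coding radius} at $x\in X_0$ by
\[
   \mathsf r(x)=\inf\bigl\{t\ge0:\|\phi(x')-\phi(x)\|\le\delta
   \text{ for all $x'\in X_0$ with $\|x'-x\|\le e^{-t}$}\bigr\}.
\]
When $\al$ is expansive, \eqref{eq:lipschitz} and
Lemma~\ref{lem:expansive} show that, up to additive and multiplicative
constants, $\mathsf r(x)$ is the radius of the cube on which $x$ must
be known to a fixed accuracy in order to find $\phi(x)$ within
$\delta$. We say that $\phi$ has \emph{finite expected coding volume}
if $\int\mathsf r^d\,d\lambda<\infty$.

\begin{theorem}\label{thm:conjugacy}
Let $\al$ and $\beta$ be expansive mixing algebraic $\zd$-actions on
connected groups $X$ and $Y$, and suppose that $\al$ has zero entropy.
Let $\phi\colon X\to Y$ be a measurable conjugacy. Then the following
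are equivalent.
\begin{enumerate}
\item $\phi$ is affine.
\item $\phi$ is H\"older continuous on some Borel set of positive
measure.
\item $\phi$ is finitary with finite expected coding volume.
\item For some $s>\kdim N$ we have
\[
   \int_X\|\phi(x+h)-\phi(x)\|\,d\lambda(x)
   =O\Bigl(\bigl(\log\tfrac1{\|h\|}\bigr)^{-s}\Bigr)
   \qquad\text{as $h\to0$.}
\]
\end{enumerate}
When these conditions hold, $\al$ and $\beta$ are algebraically
conjugate.
\end{theorem}

\begin{proof}
We may assume that the groups are nontrivial. Since $\beta$ also has
zero entropy and $Y$ is connected, $k=\kdim N$ satisfies
$1\le k\le d-1$.

An equivariant affine map is Lipschitz on a set of full measure, so
(1) implies the other three conditions. Theorem~\ref{thm:holder} shows
that (2) implies (1). Markov's inequality gives $\eta(t)=O(t^{-d})$
under (3) and $\eta(t)=O(t^{-s})$ under (4). So each of these implies
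(1) by Theorem~\ref{thm:logarithmic}.

Finally, the linear part of an affine conjugacy is equivariant. It is
surjective because $\phi$ preserves Haar measure, and injective
because $\phi$ is injective on a set of full measure.
\end{proof}

\begin{remark}\label{rem:sobolev}
Suppose that $X=\TT^m$, that $\beta$ is expansive, and that for every
$a\in N$ the Fourier coefficients $c_a(\xi)$ of
$\exp(2\pi i\langle a,\phi(\cdot)\rangle)$ satisfy
\[
   \sum_{\xi\in\ZZ^m}|c_a(\xi)|^2\log^s(2+|\xi|)<\infty,
\]
where $s>k$. Splitting the sum at $|\xi|=e^{t/2}$ shows that a
translation of size $e^{-t}$ changes each of these functions by
$O(t^{-s/2})$ in $L^2$. Only finitely many characters are needed to
decide whether $\|y\|>\delta$, so $\eta(t)=O(t^{-s})$.
Theorem~\ref{thm:logarithmic} therefore applies to maps in any Sobolev
class of positive order. Such maps need not be continuous at any
point, so they are not covered by \cite{BW}.
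\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:mixed}
(\textit{Mixed entropy rank}.) Let $d=3$, with variables $u,v,w$, and
put
\[
   \fp=\langle u-2,\,v-3,\,w-5\rangle,\qquad
   \fq=\langle1+u+v,\,w-2\rangle.
\]
The second ideal is taken from \cite[Example~5.8]{ELMW}. Let $X$ and
$Y$ be the duals of $R_3/\fp\cong\ZZ[1/30]$ and
$R_3/\fq\cong\ZZ[z,1/(2z(z+1))]$. Both groups are connected, and both
actions are expansive and mixing with zero entropy. Their entropy
ranks are $1$ and $2$. The product $X\times Y$ is infinite-dimensional
and is not defined by a prime ideal, and its subactions of rank two do
not have completely positive entropy. So it lies outside the scope of
\cite{EL} and \cite{B2}.

Every equivariant $\psi\colon X\to Y$ gives a measurable
self-conjugacy $(x,y)\mapsto(x,y+\psi(x))$ of the product. Such maps
$\psi$ correspond to measurable solutions $F\colon X\to\TT$ of
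\[
   F(x)+F(2x)+F(3x)=0,\qquad F(5x)=2F(x).
\]
The only affine solution is $F=0$. By Theorem~\ref{thm:logarithmic}
with $k=2$, this is also the only solution whose $L^1$ modulus of
continuity is $O((\log1/\|h\|)^{-s})$ for some $s>2$.
\end{example}

\begin{example}\label{ex:positive}
(\textit{Positive entropy}.) Let $\al$ be a mixing Noetherian action
on a connected group $X\ne\{0\}$, and let $\beta$ be expansive with
positive entropy. We construct an equivariant map that is H\"older
continuous on a set of positive measure but is not affine. Thus among
expansive mixing targets, the conclusion of Theorem~\ref{thm:holder}
characterizes zero entropy. By contrast, rigidity of continuous maps
requires only finite entropy \cite{BW}.

By \cite[Theorem~4.1]{LS} there is a nonzero homoclinic point
$z\in Y$, and $\|\beta^\bn z\|$ decays exponentially by
Lemma~\ref{lem:expansive}. For a Borel set $B\subset X$ put
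\[
   \phi_B(x)=\sum_{\bn\in\zd}1_B(\al^\bn x)\,\beta^{-\bn}z.
\]
This map is equivariant, it is additive over disjoint unions in $B$,
and $\int\|\phi_B-\phi_{B'}\|\,d\lambda\le C\lambda(B\triangle B')$.
The action $\al$ is essentially free. So for any $L$ there is a set
$B$ of positive measure that is disjoint from $\al^\bn B$ for
$0<|\bn|\le L$. If $L$ is large, then $\phi_B$ is close to $z$ on $B$,
and so is not almost everywhere zero.

Call a set a \emph{box} if it is defined by requiring finitely many
nontrivial characters to take values in given intervals. Approximating
$B$ by a finite disjoint union of boxes and subdividing, we find boxes
$B$ of arbitrarily small measure for which $\phi_B$ is not almost
everywhere zero. Each component of an affine map on $X$ is either
constant or uniformly distributed. So if $\lambda(B)$ is small and
$\phi_B$ were affine, its value would be a fixed point close to $0$,
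hence $0$ by expansiveness. Therefore $\phi_B$ is not affine.

Let $E$ be the set of $x$ such that, for every $\bn$ and every
character $a$ defining $B$, the point $\langle a,\al^\bn x\rangle$ is
at distance at least $\varepsilon(1+|\bn|)^{-d-1}$ from the endpoints
of its interval. Then $\lambda(E)>0$ for small $\varepsilon$. If
$x,x'\in E$ and $\|x-x'\|=e^{-t}$ with $t$ large, then
$1_B(\al^\bn x)=1_B(\al^\bn x')$ for $|\bn|\le t/2$. Hence $\phi_B$ is
H\"older continuous on $E$.
\end{example}

\begin{example}\label{ex:disconnected}
(\textit{Zero-dimensional groups}.) The counterexamples in \cite{B1}
have the form $(x,y,z)\mapsto(x,y,z+xy)$, where $x,y,z$ lie in certain
group shifts over $\ZZ/2\ZZ$ and the product is taken coordinatewise.
These maps are Lipschitz, so connectedness cannot be dropped from
Theorem~\ref{thm:gap}. They are polynomials of degree two, which
Lemma~\ref{lem:polynomial} excludes on a connected group.
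\end{example}

\end{document}
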